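\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand\labelenumi{(\roman{enumi})}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\vect}{\mathsf{vec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{Im}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
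\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Fusion-equivariant stability conditions and extremal phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stability conditions; fusion categories; Harder--Narasimhan filtrations}

\begin{abstract}
Let a fusion category act on a triangulated category. Dell, Heng and Licata proved that the fusion-equivariant Bridgeland stability conditions form a closed, complex submanifold of the stability manifold. We give a short proof of this theorem in its full generality. We show that, if the central charge is equivariant and the sum of the simple objects moves extremal phases by less than one, then it does not move them at all. The submanifold property follows by the triangle inequality, and the closed property by continuity. The argument uses no quasi-abelian categories, no induced stability conditions and no description of how slicings deform.
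\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Fusion-equivariant stability conditions}

Bridgeland \cite{Bri07} showed that the stability conditions on a triangulated category $\cD$ are the points of a complex manifold $\Stab(\cD)$, on which the central charge is a local coordinate. Symmetries of $\cD$ single out submanifolds. For a finite group, Macr\`i, Mehrotra and Stellari proved that the fixed locus is a closed submanifold \cite[Theorem 1.1]{MMS09}.

A fusion category $\cC$ acts by functors that are usually not invertible, so it has no fixed locus in the ordinary sense. Heng \cite{Hen22} introduced a substitute, the set $\Stab_\cC(\cD)$ of \emph{$\cC$-equivariant} stability conditions. For these, each object of $\cC$ preserves the semistable objects of every phase and multiplies the central charge by its Frobenius--Perron dimension (see Definition~\ref{def:equivariant}). Such stability conditions have since been used to study Artin--Tits groups \cite{QZ23,HL24}. The purpose of this paper is to give a simpler proof of the main theorem of Dell, Heng and Licata \cite[Theorem A]{DHL23}.

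\begin{thmx}[=Corollary~\ref{cor:main}]\label{thm:A}
For any action of a fusion category $\cC$ on a triangulated category $\cD$, the subset $\Stab_\cC(\cD)\subseteq\Stab(\cD)$ is a closed, complex submanifold. Near each of its points it is cut out by the linear equations $Z(C\otimes X)=\FPdim(C)Z(X)$, for $C\in\cC$ and $X\in\cD$.
\end{thmx}

\noindent The submanifold property was found independently by Qiu and Zhang \cite[Theorem 4.9]{QZ23}. As in \cite{DHL23}, stability conditions are only required to be locally finite, and $K_0(\cD)$ may have infinite rank.

\subsection{A criterion in terms of extremal phases}

Let $F\colon\cD\to\cD$ be the action of the direct sum of the simple objects of $\cC$. Write $\phi^+(X)$ and $\phi^-(X)$ for the largest and smallest Harder--Narasimhan phases of $X$. All of the work goes into the following statement about a single stability condition.

\begin{thmx}[=Proposition~\ref{prop:criterion}]\label{thm:B}
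For a stability condition $\sigma$ whose central charge is $\cC$-equivariant, the following are equivalent:
\begin{enumerate}
\item $\sigma$ is $\cC$-equivariant;
\item $\phi^\pm(FX)=\phi^\pm(X)$ for all non-zero $X\in\cD$;
\item $|\phi^\pm(FX)-\phi^\pm(X)|<1$ for all non-zero $X\in\cD$.
\end{enumerate}
\end{thmx}

Condition (ii) is closed, and condition (iii) holds within distance $\frac12$ of any slicing that satisfies (ii). These two observations give Theorem~\ref{thm:A}.

\subsection{On the earlier proofs}

The proof in \cite{DHL23} has three stages. The first is a result of Heng on equivariant stability functions on abelian categories \cite[Proposition 3.14]{DHL23}. The second repeats that argument for a deformed stability condition. There one must show that a certain composite is non-zero, and this is done by realising its two factors as strict monomorphisms in a thin quasi-abelian subcategory \cite[\S3.5]{DHL23}. The third obtains closedness from the theory of induced stability conditions of \cite{MMS09}; see \cite[\S3.6]{DHL23}. Qiu and Zhang also work in quasi-abelian subcategories, using Bridgeland's construction of the deformed slicing. Under the support property, \cite[Appendix A]{DHL23} replaces the second stage by a deformation along paths with constant heart, which still relies on the first stage.

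Here all three stages are replaced by Theorem~\ref{thm:B}, whose proof applies $F$ to one exact triangle. No subobjects appear, so there is no composite to control. From Bridgeland's deformation theory we take only the statement that defines the manifold structure.

Several ideas are borrowed. Choosing a Harder--Narasimhan factor of maximal phase among the objects $S\otimes A$, with $S$ simple, and moving it across a duality is Heng's idea \cite{Hen22}, \cite[Proposition 3.14]{DHL23}. Rotating a triangle to bound a phase is the device of \cite[Lemma 3.4]{Bri07}. The bound in (iii) and the half-plane argument are modelled on \cite[Lemma 6.4]{Bri07}, by which two stability conditions with the same central charge and slicings at distance less than one are equal. For a group action one applies that lemma to $\sigma$ and its translates. Theorem~\ref{thm:B} takes its place when there are no translates to compare.

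\subsection*{Notation and Conventions}
Triangulated categories are essentially small, and subcategories are closed under isomorphism. Fusion categories are defined over an algebraically closed field $\Bbbk$. Actions are on the left; a right action is a left action of $\cC$ with the tensor product reversed. We write $\Stab(\cD)$ for the space of locally finite stability conditions. Lattices and the support property are treated in Appendix~\ref{app:support}.

\section{Preliminaries on fusion categories and actions}

\subsection{Fusion categories}

Our reference is \cite{EGNO15}. A \emph{fusion category} $\cC$ is a semisimple $\Bbbk$-linear rigid monoidal category with finite-dimensional Hom spaces, a simple unit $\mathbf 1$, and a finite set $\Irr(\cC)$ of isomorphism classes of simple objects. The \emph{Frobenius--Perron dimension} is the unique ring homomorphism $\FPdim\colon K_0(\cC)\to\bbR$ that is positive on non-zero objects \cite[Proposition 3.3.6]{EGNO15}.

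\subsection{Module categories over fusion categories}

An \emph{action} of $\cC$ on a triangulated category $\cD$ is an additive monoidal functor $C\mapsto C\otimes-$ from $\cC$ to the exact endofunctors of $\cD$. It makes $K_0(\cD)$ a $K_0(\cC)$-module. We fix such an action for the rest of the paper, and put
\[
R\coloneqq\bigoplus_{S\in\Irr(\cC)}S,\qquad F\coloneqq R\otimes-\colon\cD\to\cD .
\]

\begin{lemma}\label{lem:F}
Let $X,Y\in\cD$.
\begin{enumerate}
\item $X$ is a direct summand of $FX$.
\item For each $C\in\cC$, the object $C\otimes X$ is a direct summand of $(FX)^{\oplus n}$ for some $n$. In particular, this holds for $F^2X\cong(R\otimes R)\otimes X$.
\item $\Hom(FX,Y)\cong\Hom(X,FY)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The unit is a summand of $R$, and by semisimplicity each $C$ is a summand of some $R^{\oplus n}$. This gives (i) and (ii). Duality permutes the simple objects, so $R$ is isomorphic to its dual. Dual objects act by adjoint functors, which gives (iii).
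\end{proof}

\section{The closed submanifold of fusion-equivariant stability conditions}

\subsection{Recap: slicings and stability conditions}

The material in this subsection is from \cite{Bri07}. A \emph{slicing} $\cP$ of $\cD$ is a family of full additive subcategories $\cP(\phi)$, $\phi\in\bbR$, with $\cP(\phi+1)=\cP(\phi)[1]$ and $\Hom(\cP(\phi),\cP(\psi))=0$ for $\phi>\psi$. Every non-zero $X$ is required to have a \emph{Harder--Narasimhan (HN) filtration}, that is, a finite filtration by exact triangles with non-zero factors $E_j\in\cP(\phi_j)$, where $\phi_1>\dots>\phi_m$. This filtration is unique up to isomorphism. We set $\phi^+(X)=\phi_1$ and $\phi^-(X)=\phi_m$, with the convention $\phi^\pm(0)=\mp\infty$. Non-zero objects of $\cP(\phi)$ are called \emph{semistable} of phase $\phi$.

We use three standard consequences of the axioms.
\begin{itemize}
\item[(S1)] If $\Hom(X,Y)\neq0$, then $\phi^-(X)\le\phi^+(Y)$.
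\item[(S2)] Each $X\neq0$ lies in an exact triangle $E\to X\to B\to E[1]$ in which $E\in\cP(\phi^+(X))$, the map $E\to X$ is non-zero, and $\phi^+(B)<\phi^+(X)$.
\item[(S3)] For an exact triangle $X\to Y\to X'\to X[1]$ we have $\phi^+(Y)\le\max\{\phi^+(X),\phi^+(X')\}$. Moreover,
\[
\phi^+(X\oplus X')=\max\{\phi^+(X),\phi^+(X')\},\quad
\phi^-(X\oplus X')=\min\{\phi^-(X),\phi^-(X')\}.
\]
\end{itemize}
Indeed, (S1) follows by induction on the HN filtrations. In (S2), $E$ is the first HN factor; if $E\to X$ were zero, then $E$ would be a summand of $B[-1]$, against (S1). Hence $\phi^+(X)$ is the largest $\phi$ with $\Hom(\cP(\phi),X)\neq0$. This description and its dual for $\phi^-$ give (S3).

A \emph{stability condition} $\sigma=(\cP,Z)$ consists of a slicing and a homomorphism $Z\colon K_0(\cD)\to\bbC$, the \emph{central charge}, with $Z(E)\in\bbR_{>0}\,e^{i\pi\phi}$ whenever $E$ is semistable of phase $\phi$. Local finiteness \cite[Definition 5.7]{Bri07} will enter only through Theorem~\ref{thm:bridgeland}. For slicings $\cP,\cQ$ and $U\in\Hom_\bbZ(K_0(\cD),\bbC)$, put
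\[
d(\cP,\cQ)=\sup_{X\neq0}\,\max_{\pm}|\phi^\pm_\cP(X)-\phi^\pm_\cQ(X)|,
\qquad
\|U\|_\sigma=\sup_{E\ \sigma\text{-semistable}}\frac{|U(E)|}{|Z(E)|}.
\]
The topology of $\Stab(\cD)$ has as a basis the sets
\[
B_\varepsilon(\sigma)=\{(\cQ,W): d(\cP,\cQ)<\varepsilon,\ \|W-Z\|_\sigma<\sin(\pi\varepsilon)\},\qquad 0<\varepsilon<\tfrac18 .
\]
If $X\neq 0$ has HN factors $E_j$, then $|U(X)|\le\|U\|_\sigma\sum_j|Z(E_j)|$. So $U\mapsto U(X)$ is continuous for $\|\cdot\|_\sigma$, and both $Z(X)$ and $\phi^\pm(X)$ are continuous functions on $\Stab(\cD)$.

\begin{theorem}[{\cite[Theorem 1.2 and \S6]{Bri07}}]\label{thm:bridgeland}
Let $\Sigma$ be a connected component of $\Stab(\cD)$. The vector space $V(\Sigma)=\{U:\|U\|_\sigma<\infty\}$ and its norm topology do not depend on the choice of $\sigma\in\Sigma$, and
\[
\cZ\colon\Sigma\to V(\Sigma),\qquad(\cP,Z)\mapsto Z,
\]
is a local homeomorphism. These maps are the charts of a complex manifold structure on $\Stab(\cD)$, possibly of infinite dimension.
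\end{theorem}

\subsection{Fusion-equivariant stability conditions}

Regard $\bbC$ as a $K_0(\cC)$-module through $\FPdim$, and let
\[
H_\cC\coloneqq\Hom_{K_0(\cC)}(K_0(\cD),\bbC)
\]
be the complex vector space of homomorphisms $Z$ such that
\begin{equation}\label{eq:charge}
Z(C\otimes X)=\FPdim(C)\,Z(X)\qquad\text{for all }C\in\cC,\ X\in\cD.
\end{equation}

\begin{definition}[{\cite{Hen22,DHL23}}]\label{def:equivariant}
A stability condition $(\cP,Z)$ is \emph{$\cC$-equivariant} if $Z\in H_\cC$ and $C\otimes\cP(\phi)\subseteq\cP(\phi)$ for all $C\in\cC$ and $\phi\in\bbR$. These stability conditions form the subset $\Stab_\cC(\cD)\subseteq\Stab(\cD)$.
\end{definition}

The next proposition contains the whole difficulty of the theorem.

\begin{proposition}\label{prop:criterion}
Let $\sigma=(\cP,Z)$ be a stability condition with $Z\in H_\cC$. The following are equivalent:
\begin{enumerate}
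\item $\sigma$ is $\cC$-equivariant;
\item $\phi^\pm(FX)=\phi^\pm(X)$ for all non-zero $X\in\cD$;
\item $|\phi^\pm(FX)-\phi^\pm(X)|<1$ for all non-zero $X\in\cD$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (i). By Lemma~\ref{lem:F}(i), $F$ kills no non-zero object. It therefore takes the HN filtration of $X$ to an HN filtration of $FX$ with the same phases. This proves (ii), and (ii) trivially implies (iii).

Assume (iii). We first claim that
\begin{equation}\label{eq:star}
\text{if $E$ is semistable of phase $r$ and $\phi^+(FE)\le r$, then $FE\in\cP(r)$.}
\end{equation}
By (iii), the HN factors $G_j$ of $FE$ have phases $\psi_j\in(r-1,r]$. Since $Z(FE)$ is a real multiple of $Z(E)$,
\[
0=\im\bigl(e^{-i\pi r}Z(FE)\bigr)=\sum_j|Z(G_j)|\sin\bigl(\pi(\psi_j-r)\bigr).
\]
A term with $\psi_j<r$ would be negative, and no term is positive. This proves \eqref{eq:star}.

Now let $A$ be semistable of phase $\phi$ and put $r=\phi^+(FA)$. Take the triangle $E\to FA\to B\to E[1]$ of (S2), so that $E\in\cP(r)$ and $\phi^+(B)<r$. Applying $F$ and rotating gives an exact triangle
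\[
FB[-1]\longrightarrow FE\longrightarrow F^2A\longrightarrow FB .
\]
We have $\phi^+(FB[-1])\le\phi^+(B)<r$ by (iii), and $\phi^+(F^2A)\le r$ by Lemma~\ref{lem:F}(ii) and (S3). Hence $\phi^+(FE)\le r$ by (S3), and $FE\in\cP(r)$ by \eqref{eq:star}. By Lemma~\ref{lem:F}(iii),
\[
\Hom(FE,A)\cong\Hom(E,FA)\neq0,
\]
so $r\le\phi$. Thus \eqref{eq:star} applies to $A$ and gives $FA\in\cP(\phi)$. By Lemma~\ref{lem:F}(ii) and (S3), $C\otimes A\in\cP(\phi)$ for every $C\in\cC$.
\end{proof}

\begin{example}
An equivariant central charge alone is not enough. Let $\bbZ/2$ act on $D^b(\vect)\times D^b(\vect)$ by exchanging the generators $L_1,L_2$ of the two factors. Give $L_1$ phase $1$ and $L_2$ phase $3$, with $Z(L_1)=Z(L_2)=-1$. Then $Z$ is invariant but the slicing is not. Here $\phi^+(FL_1)-\phi^+(L_1)=2$.
\end{example}

\begin{remark}
The criterion for hearts \cite[Theorem 3.16]{DHL23} is now a consequence rather than an ingredient. Suppose that $Z\in H_\cC$ and that $\cC$ preserves the heart $\cP(0,1]$. For each integer $k$, the functor $F$ then preserves the conditions $\phi^+\le k$ and $\phi^->k$. Since $X$ is a summand of $FX$, the numbers $\phi^+(X)$ and $\phi^+(FX)$ lie in a common interval $(k,k+1]$, and likewise for $\phi^-$. So (iii) holds and $\sigma$ is $\cC$-equivariant.
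\end{remark}

\subsection{Submanifold property}

\begin{theorem}\label{thm:open}
Let $\sigma=(\cP,Z)$ be $\cC$-equivariant, and let $\tau=(\cQ,W)$ be a stability condition with $d(\cP,\cQ)<\frac12$. Then $\tau$ is $\cC$-equivariant if and only if $W\in H_\cC$.
\end{theorem}

\begin{proof}
The condition is necessary by definition. Conversely, let $W\in H_\cC$ and $X\neq0$. Since $\phi_\cP^\pm(FX)=\phi_\cP^\pm(X)$ by Proposition~\ref{prop:criterion},
\[
|\phi^\pm_\cQ(FX)-\phi^\pm_\cQ(X)|
\le|\phi^\pm_\cQ(FX)-\phi^\pm_\cP(FX)|+|\phi^\pm_\cP(X)-\phi^\pm_\cQ(X)|<1 .
\]
So $\tau$ satisfies Proposition~\ref{prop:criterion}(iii).
\end{proof}

\subsection{Closed property}

\begin{theorem}\label{thm:closed}
The subset $\Stab_\cC(\cD)$ is closed in $\Stab(\cD)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:criterion}, it is the solution set of the equations \eqref{eq:charge} and $\phi^\pm(FX)=\phi^\pm(X)$, $X\neq0$. Both sides of each equation are continuous on $\Stab(\cD)$.
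\end{proof}

Together, the last two theorems give Theorem~\ref{thm:A}.

\begin{corollary}\label{cor:main}
The subset $\Stab_\cC(\cD)$ is a closed, complex submanifold of $\Stab(\cD)$. In a connected component $\Sigma$ of $\Stab(\cD)$, it is locally modelled, through $\cZ$, on the closed linear subspace
\[
V(\Sigma)\cap\Hom_{K_0(\cC)}(K_0(\cD),\bbC)\subseteq V(\Sigma).
\]
\end{corollary}

\begin{proof}
Closedness is Theorem~\ref{thm:closed}. The subspace $V(\Sigma)\cap H_\cC$ is closed because the linear equations \eqref{eq:charge} are continuous on $V(\Sigma)$. Let $\sigma\in\Sigma\cap\Stab_\cC(\cD)$. By Theorem~\ref{thm:bridgeland}, $\cZ$ is a chart on some open neighbourhood $\cU\subseteq B_{1/10}(\sigma)$ of $\sigma$. Theorem~\ref{thm:open} says that
\[
\cZ\bigl(\cU\cap\Stab_\cC(\cD)\bigr)=\cZ(\cU)\cap H_\cC .\qedhere
\]
\end{proof}

In \cite{DHL23} the local model of $\Stab(\cD)$ is written as $\Hom_\bbZ(K_0(\cD),\bbC)$. When $V(\Sigma)$ is this whole space, the model above is all of $\Hom_{K_0(\cC)}(K_0(\cD),\bbC)$, as stated there.

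\begin{remark}
In infinite dimensions, some definitions of a submanifold ask for the model subspace to have a closed complement. This also holds. By \cite[Proposition 3.3.6(2)]{EGNO15}, there is an element $\rho=\sum_S\rho_S[S]$ with $\rho_S>0$, $\FPdim(\rho)=1$ and $\rho\cdot[C]=\FPdim(C)\rho$ for all $C\in\cC$. Then $pU\coloneqq\sum_S\rho_S\,U(S\otimes-)$ defines a linear projection $p$ onto $H_\cC$. If $\sigma$ is $\cC$-equivariant and $E$ is semistable, then each $S\otimes E$ is semistable, so
\[
|pU(E)|\le\sum_S\rho_S\,\|U\|_\sigma\FPdim(S)\,|Z(E)|=\|U\|_\sigma\,|Z(E)| .
\]
Hence $p$ restricts to a bounded projection of $V(\Sigma)$ onto $V(\Sigma)\cap H_\cC$ whenever $\Sigma$ meets $\Stab_\cC(\cD)$.
\end{remark}

\appendix

\section{Lattices and the support property}\label{app:support}

Fix a homomorphism $v\colon K_0(\cD)\to\Lambda$ to a lattice of finite rank. Replacing $\Lambda$ by the image, we take $v$ to be surjective, and we regard $L=\Hom_\bbZ(\Lambda,\bbC)$ as a subspace of $\Hom_\bbZ(K_0(\cD),\bbC)$. No compatibility between $v$ and the action is needed.

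Two variants of the stability manifold are in common use. The first is the subspace of $\Stab(\cD)$ on which $Z\in L$. Restricting the charts of Theorem~\ref{thm:bridgeland} shows that it is locally modelled on $V(\Sigma)\cap L$.

The second consists of the stability conditions with $Z\in L$ that have the \emph{support property}: some quadratic form on $\Lambda\otimes\bbR$ is negative definite on $\ker Z$ and non-negative on the classes of semistable objects. It carries the coarsest topology for which the slicing and $Z\in L$ vary continuously. The map $\cZ$ from this space to $L$ is a local homeomorphism by \cite[Proposition A.5]{BMS16} or \cite[Theorem 1.2]{Bay19}.

\begin{corollary}
In both variants, the $\cC$-equivariant stability conditions form a closed, complex submanifold of dimension at most $\rank\Lambda$. It is locally modelled on $V(\Sigma)\cap L\cap H_\cC$ in the first variant, and on $L\cap H_\cC$ in the second.
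\end{corollary}

\begin{proof}
Proposition~\ref{prop:criterion} and Theorem~\ref{thm:open} hold for arbitrary stability conditions. The proofs of Theorem~\ref{thm:closed} and Corollary~\ref{cor:main} use in addition only that the slicing is continuous for $d$, that each $Z(X)$ is continuous, and that $\cZ$ provides the charts. Both variants have these properties.
\end{proof}

\end{document}
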